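\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{\normalfont\scshape Proposition}[section]
\newtheorem{lem}[prop]{\normalfont\scshape Lemma}
\newtheorem{cor}[prop]{\normalfont\scshape Corollary}
\newtheorem*{main}{\normalfont\scshape Main Theorem}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\qqq}{\mathfrak{q}}
\newcommand{\ddd}{\mathfrak{d}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\ff}{\mathsf{f}}
\newcommand{\UU}{\mathsf{U}}
\newcommand{\VV}{\mathsf{V}}
\newcommand{\XX}{\mathsf{X}}
\newcommand{\quot}{\mathrm{quot}}
\newcommand{\core}{\mathrm{core}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\CT}{CT}
\newcommand{\no}[1]{{:}\,#1\,{:}}

\begin{document}

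\title[Normalized wreath Macdonald eigenstates]{Wreath Macdonald polynomials as normalized eigenstates,\\ in every rank and every alcove}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wen proved that for $\ell\ge3$, the wreath Macdonald polynomials for $\ZZ/\ell\ZZ\wr\Sigma_n$ match the Fock basis of the quantum toroidal algebra up to undetermined scalars. We diagonalize the horizontal Heisenberg subalgebra for all $\ell\ge2$ and determine the scalars. We also treat the bases attached to arbitrary affine Weyl group elements, which answers a question of Orr and Shimozono. These bases are exactly the joint eigenbases of the maximal commuting families of degree zero modes of one vertex operator.
\end{abstract}
\maketitle

\section{Introduction}

The wreath Macdonald polynomials $H_\lambda$ are bigraded characters of $\ZZ/\ell\ZZ\wr\Sigma_n$. Haiman \cite{H} defined them by two triangularity conditions and a normalization, and Bezrukavnikov and Finkelberg \cite{BF} proved that they exist. Each $\ell$-core gives a basis of the ring of symmetric functions in $\ell$ alphabets. Permuting the components of the $\ell$-quotient by $u\in\Sigma_\ell$ in the definition gives further polynomials $H^u_\lambda$, which come from the Procesi bundles classified by Losev \cite{Lo} (cf.\ \cite{OS}). In all, there is one basis for each alcove of the affine Weyl group.

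For $\ell\ge3$, Wen \cite{W1} showed that the $H_\lambda$ diagonalize the horizontal Heisenberg subalgebra of the quantum toroidal algebra. More precisely, Tsymbaliuk's isomorphism \cite{Ts} from the twisted vertex representation to the Fock representation sends $H_\lambda$ to some multiple of the basis vector $|\lambda\rangle$. This has led to difference operators \cite{OSW}, Tesler identities and Pieri formulas \cite{RW1,RW2}, and a modular Nekrasov--Okounkov formula \cite{AW}. To our knowledge, three points in the theorem itself have remained open.
\begin{itemize}
\item \textit{The case $\ell=2$.} It is recorded as expected in \cite{RW1}.
\item \textit{The scalars.} Their role in norms and Pieri rules is studied in \cite{W2}, and \cite{AD} assumes that they can be neglected. For $\ell=1$ they are known \cite{FT1,SV}.
\item \textit{The case $u\ne1$.} The introduction of \cite{OS} asks whether quantum toroidal algebras can characterize these polynomials.
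\end{itemize}
This paper settles all three.

\subsection{Statement of the main theorem}
Fix $\ell\ge2$ and put $\KK=\mathbb{Q}(q,t)$ and $\hbar=qt$. Let $\Lambda$ be the $\KK$-algebra of symmetric functions in alphabets $X_i$, $i\in\ZZ/\ell\ZZ$. Write $\Omega[Z]=\exp\sum_{k>0}p_k[Z]/k$, and let $\TT[v]$ be the plethystic shift $X_j\mapsto X_j+v_j$. With $\epsilon_i$ the coordinate vectors, set
\[
C_i=(1+\hbar)\epsilon_i-q\epsilon_{i+1}-t\epsilon_{i-1},\qquad
\ff_i(z)=\Omega[-zX_i]\,\TT[C_i/z],\qquad
\ee_i(z)=\Omega[zX_i]\,\TT[-C_i/(\hbar z)].
\]
Normal ordering moves all shifts to the right, and $\CT$ denotes the constant term. For $\nu\in\ZZ^\ell$, define
\begin{gather*}
K(z)=\frac{1-\hbar}{(1-tz)(1-q/z)},\qquad
\DD(z)=\prod_iK(z_i/z_{i+1})\;\no{\prod_i\ff_i(z_i)},\\
D^\nu=\frac1{1-\hbar}\CT\prod_i(z_i/z_{i+1})^{\nu_i}\,\DD(z).
\end{gather*}
Up to conventions, $\DD$ is the series used in \cite{RW1}. The operator $D^\nu$ depends only on the class of $\nu$ in $\ZZ^\ell/\ZZ(1,\dots,1)$, which is a vertex of the affine Coxeter complex. Let $Q\subset\ZZ^\ell$ consist of the vectors with sum zero, and let $\omega_p=-(\epsilon_0+\dots+\epsilon_{p-1})$. The alcoves are the vertex sets $\{u(c+\omega_p):0\le p<\ell\}$ with $u\in\Sigma_\ell$ and $c\in Q$.

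We identify $\ell$-cores with $Q$ and set $W=\bigoplus_{c\in Q}\Lambda\otimes e^c$. The summands are called \textit{sectors}. Put $\alpha_i=\epsilon_{i-1}-\epsilon_i$ and, on the sector $c$, put $h_i=\delta_{i,0}+c_{i-1}-c_i$. Define
\[
F_i(g\otimes e^c)=[z^{h_i-1}]\,\ff_i(z)g\otimes e^{c-\alpha_i},\qquad
E_i(g\otimes e^c)=[z^{-h_i-1}]\,\ee_i(z)g\otimes e^{c+\alpha_i}.
\]
We identify the cell $(x,y)\in\ZZ_{\ge0}^2$ with the monomial $q^xt^y$. Its \textit{content} is $y-x$, and its \textit{color} is its content mod $\ell$. Let $A_i(\lambda)$ and $R_i(\lambda)$ be the addable and removable cells of color $i$. Let $\varepsilon_p(\lambda)\in\KK$ be the sum of all cells of color $p$ outside $\lambda$. Finally, set
\[
\pi_\lambda=\prod_{a\in\core(\lambda)\text{ of color }0}(-a),\qquad
\hat H_\lambda=\pi_\lambda^{-1}H_\lambda\otimes e^{\core(\lambda)}.
\]

\begin{main}
Let $\ell\ge2$.
\begin{enumerate}
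\item The operators $D^\nu$ and $D^{\nu'}$ commute if and only if $\nu$ and $\nu'$ lie in a common alcove. The operators of an alcove have simple joint spectrum, and for $\core(\lambda)=c$,
\[
D^{u(c+\omega_p)}H^u_\lambda=\varepsilon_p(\lambda)H^u_\lambda.
\]
\item With $A=A_i(\lambda)$ and $R=R_i(\lambda)$, we have
\begin{align}
F_i\hat H_\lambda&=\sum_{a\in A}(-a)^{\delta_{i,0}}\,
\frac{\prod_{r\in R}(a-\hbar r)}{\prod_{a'\in A\setminus a}(a-a')}\,\hat H_{\lambda+a},\label{Frule}\\
E_i\hat H_\lambda&=\sum_{r\in R}(-r)^{-\delta_{i,0}}\,
\frac{\prod_{a\in A}(r-a/\hbar)}{\prod_{r'\in R\setminus r}(r-r')}\,\hat H_{\lambda-r}.\label{Erule}
\end{align}
\item Let $1\le i<\ell$, and let $T_i$ be Lusztig's braid operator for $E_i,F_i$, normalized as in \eqref{Tdef}. If $s_iu$ is longer than $u$ and $\core(\lambda)=c$, then
\[
T_i(H^u_\lambda\otimes e^{uc})=H^{s_iu}_\lambda\otimes e^{s_iuc}.
\]
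\item View $W$ as the vertex representation of the quantum toroidal algebra. The $\hat H_\lambda$ diagonalize the horizontal Heisenberg subalgebra. The $H^u_\lambda\otimes e^{u\,\core(\lambda)}$ diagonalize its conjugate by $T_u$, the product of the $T_i$ along a reduced word for $u$. Up to a scalar on each sector, $E_i$ and $F_i$ are Drinfeld generators of the action twisted by Miki's automorphism.
\end{enumerate}
\end{main}

By (4), the formulas in (2) give the twisted action on the normalized polynomials. The scalar in Wen's theorem turns out to be a hook product times a signed monomial (Corollary \ref{Scalar}). Parts (1) and (2) also give the recursion
\[
(-a)^{\delta_{i,0}}\prod_{r\in R}(a-\hbar r)\,\hat H_{\lambda+a}
=\prod_{a'\in A\setminus a}\bigl(\varepsilon_i(\lambda)-a'-D^{c-\alpha_i+\omega_i}\bigr)\,F_i\hat H_\lambda ,
\]
which builds $H_\lambda$ from $1$ along any standard tableau. For $\ell\ge3$ and $u=1$, the eigenvalue equation in (1) is known as a consequence of \cite{W1}; see \cite{OS,OSW,RW1}.

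\subsection{Strategy of the proof}
We work with the vertex operators directly, and the toroidal algebra enters only in part (4). After either plethystic substitution in Haiman's definition, $D^\nu$ becomes the trace of a product of $\ell$ infinite matrices, one for each runner of the abacus. The classical Pieri rules then show that it is triangular on Schur functions, in opposite directions for the two substitutions. This gives (1), including the existence of $H^u_\lambda$.

The coefficients in (2) are essentially the fixed point formulas of Varagnolo and Vasserot \cite{VV}. Commutation relations force them up to a rescaling of the basis. To remove the rescaling, we show by counting degrees that the normalizing functional kills certain products of operators. The localization formula for Grassmannians turns this vanishing into equalities among the unknown scalars. Part (3) is a computation in $U_\qqq(\mathfrak{sl}_2)$.

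\subsection{Further directions}
We do not treat noncyclic subgroups of $SL_2$, and our methods do not address positivity. The results of \cite{RW1,AW} use further shuffle algebra input, so we do not claim them for $\ell=2$.

\subsection{Outline of the paper}
Section 2 collects definitions. Sections 3 and 4 prove parts (1) and (2), and Section 5 proves parts (3) and (4).

\subsection{Notation}
The cell $(x,y)$ lies in $\lambda$ if $x<\lambda_{y+1}$. We write ${}^t\lambda$ for the transpose and $\ge$ for dominance order. Permutations act on tuples by $(u\nu)_{u(j)}=\nu_j$, and $s_i$ exchanges $i-1$ and $i$. We set
\begin{equation}\label{vk}
v_k(\hbar)=(-1)^{\binom k2}\prod_{j=1}^k\frac{1-\hbar^j}{1-\hbar}
=\sum_{w\in\Sigma_k}w\prod_{r<s}\frac{z_s-\hbar z_r}{z_r-z_s},
\end{equation}
where the second equality is \cite[III (1.4)]{Mac}.

\section{Bosons}

\subsection{Maya diagrams}
The \textit{Maya diagram} of a partition $\mu$ with charge $c\in\ZZ$ is $M=\{{}^t\mu_j-j+c:j\ge1\}$. Its elements are \textit{beads}, and the other integers are \textit{holes}. Let $x_M(k)$ count the beads $\ge k$, and let $y_M(k)$ count the holes $<k$. Let $n_\mu(k)$ count the cells of $\mu$ of content $k$, and let $\chi_\mu(k)$ be the first cell of content $k$ outside $\mu$. Then
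\begin{equation}\label{chi}
\chi_\mu(k-c)=q^{x_M(k)}t^{y_M(k)}=\hbar^{n_\mu(k-c)}\chi_\varnothing(k-c).
\end{equation}

Let $M$ be the charge zero diagram of $\lambda$. For $0\le i<\ell$, the \textit{runner} $\{j:i+j\ell\in M\}$ is the diagram of a partition $\lambda^i$ with some charge $c_i$. As in \cite{W1}, $\quot(\lambda)=(\lambda^i)$ and $\core(\lambda)$ is identified with $c=(c_i)\in Q$. Adding a cell of content $k$ moves a bead from $k-1$ to $k$ and replaces $c$ by $c-\alpha_k$. We also use the standard identities
\begin{equation}\label{AR}
|A_i(\lambda)|-|R_i(\lambda)|=h_i,\qquad
\sum_{a\text{ addable}}a-\hbar\sum_{r\text{ removable}}r=1-(1-q)(1-t)B_\lambda,
\end{equation}
where $B_\lambda$ is the sum of the cells of $\lambda$.

\subsection{Orders}
For $\nu\in\ZZ^\ell$ and an $\ell$-tuple of partitions $\vec\lambda$, set
\[
N^\nu_{\vec\lambda}(k)=\sum_in_{\lambda^i}(k-\nu_i),\qquad
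\varepsilon^\nu_{\vec\lambda}=\frac1{1-\hbar}\sum_{k\in\ZZ}\prod_i\chi_{\lambda^i}(k-\nu_i).
\]
For tuples of equal size, write $\vec\mu\ge_\nu\vec\lambda$ if $\sum_{j\ge k}N^\nu_{\vec\mu}(j)\le\sum_{j\ge k}N^\nu_{\vec\lambda}(j)$ for all $k$. This is a preorder. We write $\vec\mu>_\nu\vec\lambda$ if moreover $N^\nu_{\vec\mu}\ne N^\nu_{\vec\lambda}$.

\begin{lem}\label{Orders}
Let $\lambda,\mu$ have core $c$, and put $\vec\lambda=u\,\quot(\lambda)$, $\vec\mu=u\,\quot(\mu)$, and $\nu^p=u(c+\omega_p)$. Then $\varepsilon^{\nu^p}_{\vec\lambda}=\varepsilon_p(\lambda)$. If $\vec\mu\ge_{\nu^p}\vec\lambda$ for all $p$, then $\mu\ge\lambda$.
\end{lem}

\begin{proof}
We may take $u=1$. Counting beads and holes runner by runner in \eqref{chi} gives
\[
\prod_i\chi_{\lambda^i}(k-\nu^p_i)=\chi_\lambda(p+k\ell).
\]
This proves the first claim, and shows that $N^{\nu^p}_{\vec\lambda}(k)$ counts the cells of $\lambda\setminus\core(\lambda)$ of content $p+k\ell$. Summing over $p$, we find that for every $k$, the partition $\mu$ has at least as many cells of content $<-k$ as $\lambda$ does. That is,
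\[
\sum_j\max(\mu_j-j-k,0)\ge\sum_j\max(\lambda_j-j-k,0)\quad\text{for all }k.
\]
This is the usual criterion for $(\mu_j-j)_j$ to majorize $(\lambda_j-j)_j$.
\end{proof}

\subsection{Wreath Macdonald polynomials}
For $\xi\in\{q,t^{-1}\}$, define alphabets $Y_i^\xi$ by $X_i=Y^\xi_i-\xi Y^\xi_{i-1}$, and put $S^\xi_{\vec\lambda}=\prod_is_{\lambda^i}[Y^\xi_i]$. Let $\ev$ be the evaluation $X_i\mapsto\delta_{i,0}$, which extracts the coefficient of the trivial representation. We use it on every sector. The polynomial $H^u_\lambda$ is characterized by the following conditions, in which $\mu$ runs over partitions with the same size and core as $\lambda$:
\begin{equation}\label{Def}
H^u_\lambda\in\mathrm{span}\{S^q_{u\,\quot(\mu)}:\mu\ge\lambda\}\cap\mathrm{span}\{S^{1/t}_{u\,\quot(\mu)}:\mu\le\lambda\},\qquad \ev(H^u_\lambda)=1.
\end{equation}
We have $H_\lambda=H_\lambda^1$.

\subsection{Vertex operators}
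Moving shifts to the right gives
\begin{align}
\ff_i(z)\ff_j(w)&=\frac{\bigl((1-w/z)(1-\hbar w/z)\bigr)^{\delta_{j,i}}}{(1-qw/z)^{\delta_{j,i+1}}(1-tw/z)^{\delta_{j,i-1}}}\,\no{\ff_i(z)\ff_j(w)},\label{ff}\\
\ee_j(w)\ff_i(z)&=\Bigl(-\frac z{qw}\Bigr)^{\delta_{j,i+1}}\Bigl(-\frac z{tw}\Bigr)^{\delta_{j,i-1}}\ff_i(z)\ee_j(w)\qquad(i\ne j).\label{ef}
\end{align}
For $\ell=2$, both neighbor factors are present. We take constant terms as integrals over the unit torus with $0<|q|,|t|<1$. There the expansion of \eqref{ff} converges, and
\begin{equation}\label{K}
K(z)=\sum_{k\in\ZZ}\chi_\varnothing(k)z^k=\frac1{1-q/z}+\frac{tz}{1-tz}=\frac1{1-tz}+\frac{q/z}{1-q/z}.
\end{equation}

Let $\OO\subset\KK$ be the localization of $\mathbb{Q}[q,t]$ at the prime $(\hbar-1)$, and let $\equiv$ denote congruence modulo $\hbar-1$. Both families $S^\xi_{\vec\lambda}$ are $\OO$-bases of $\OO[p_k[X_i]]$, and $S^q_{\vec\lambda}\equiv S^{1/t}_{\vec\lambda}$.

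\begin{lem}\label{Regular}
The matrix entries of $D^\nu$ lie in $\OO$. The scalar $\varepsilon^\nu_{\vec\lambda}$ depends only on $N^\nu_{\vec\lambda}$, and its class modulo $\hbar-1$ determines $N^\nu_{\vec\lambda}$.
\end{lem}

\begin{proof}
On power sums, the entries of $(1-\hbar)D^\nu$ are $\mathbb{Q}[q,t]$-linear combinations of sums $\sum_k\prod_i\chi_\varnothing(k-\nu'_i)$. Such a sum has two geometric tails, with ratios $q^\ell$ and $t^\ell$, so it lies in $\OO$. At $t=q^{-1}$ it is a two-sided geometric series summed as a rational function, which is zero. This proves the first claim. The rest follows from \eqref{chi}, which gives
\[
\varepsilon^\nu_{\vec\lambda}\equiv\varepsilon^\nu_{\varnothing}-q^{\nu_0+\dots+\nu_{\ell-1}}\sum_kN^\nu_{\vec\lambda}(k)q^{-k\ell}.\qedhere
\]
\end{proof}

\section{Eigenoperators}

\subsection{Commutativity}
Two vertices lie in a common alcove exactly when they have representatives differing by a vector in $\{0,1\}^\ell$. The following proof uses Baxter's argument for commuting transfer matrices. For the standard alcove, compare the commuting shuffle elements of \cite{FT2}.

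\begin{prop}\label{Commute}
If $\nu'=\nu+\sum_{i\in J}\epsilon_i$ for a subset $J\subset\ZZ/\ell\ZZ$, then $D^\nu$ and $D^{\nu'}$ commute.
\end{prop}

\begin{proof}
Put $a_i=(w_i-qz_{i+1})(w_{i+1}-tz_i)$. Let $a_i^+=a_iz_iw_{i+1}$ and $a_i^-=a_iw_iz_{i+1}$ for $i\in J$, and let $a_i^\pm=a_i$ otherwise. By \eqref{ff}, the products $D^{\nu'}D^\nu$ and $D^\nu D^{\nu'}$ are
\[
\CT\ \mathcal{S}\prod_i(z_i-w_i)(z_i-\hbar w_i)\,a_i^\pm
\]
for one series $\mathcal S$ that is invariant under each exchange $z_i\leftrightarrow w_i$. It suffices to show that the two products have the same symmetrization.

Let $\mathcal M_i$ be the free module with basis $1,z_i$ over the polynomials invariant under all the exchanges. Give it the bilinear form that symmetrizes $(z_i-w_i)(z_i-\hbar w_i)gg'$ in $z_i,w_i$. Then $a_i^\pm\in\mathcal M_i\otimes\mathcal M_{i+1}$ defines a map $\mathsf a_i^\pm:\mathcal M_{i+1}\to\mathcal M_i$. The symmetrizations in question are the traces of $\mathsf a_0^\pm\cdots\mathsf a_{\ell-1}^\pm$.

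Let $\partial_i$ be the divided difference in $z_i,w_i$, and set $\mathsf R_i=(\hbar z_i-w_i)\partial_i-1$. This operator is invertible because $(\mathsf R_i+1)(\mathsf R_i-\hbar)=0$. It is self-adjoint because $(\mathsf R_i+1)g$ pairs with $g'$ to give
\[
(z_i-w_i)^2(z_i-\hbar w_i)(\hbar z_i-w_i)\,\partial_ig\,\partial_ig'.
\]
We also have
\[
(\mathsf R_i+1)a_i=(\hbar z_i-w_i)(\hbar z_{i+1}-w_{i+1})=(\mathsf R_{i+1}+1)a_i,\qquad \mathsf R_i(w_ig)=z_i(\mathsf R_i+1-\hbar)g.
\]
Hence $\mathsf R_ia_i^-=\mathsf R_{i+1}a_i^+$ for every $i$, that is, $\mathsf R_i\mathsf a_i^-=\mathsf a_i^+\mathsf R_{i+1}$. The two cyclic products are therefore conjugate.
\end{proof}

\subsection{Triangularity}
Fix $\xi\in\{q,t^{-1}\}$. On symmetric functions in one alphabet $Y$, define
\[
U(z)=\Omega[-zY]\,\TT[q/(\xi z)],\qquad V(z)=\Omega[\xi zY]\,\TT[-t/z].
\]
Since $q/\xi+\xi t=1+\hbar$, the operator $\ff_i(z)$ is the product of $U(z)$ acting on $Y_i^\xi$ and $V(z)$ acting on $Y^\xi_{i-1}$. Identify a Schur function carrying a charge with its Maya diagram. Let $\UU_b=[z^{b-c}]U(z)$ map charge $c$ to charge $c+1$, and let $\VV_b=[z^{c-b}]V(z)$ map charge $c+1$ to charge $c$. Put
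\[
\mathcal E_k(M)=\sum_{j\ge k}x_M(j),\qquad \phi_k(b)=\max(b-k+1,0).
\]

\begin{lem}\label{Runner}
Suppose that $M'$ occurs in $\UU_bM$, or that $M$ occurs in $\VV_bM'$. Then
\begin{equation}\label{Energy}
\mathcal E_k(M')-\mathcal E_k(M)\ge\phi_k(b)\quad\text{for all }k.
\end{equation}
Equality holds for all $k$ exactly when $M'=M\sqcup\{b\}$. We call such entries \emph{leading}. With $x=x_M(b)$ and $y=y_M(b)$, they equal $(q/\xi)^x(-1)^y$ for $\UU_b$ and $\xi^x(-t)^y$ for $\VV_b$. If $\xi=q$, then $\UU_b$ has only leading entries. If $\xi=t^{-1}$, then $\VV_b$ has only leading entries.
\end{lem}

\begin{proof}
Let $M$ and $M'$ have partitions $\lambda$ and $\mu$ and charges $c$ and $c+1$, so that $|\mu|-|\lambda|=b-c$. By the Pieri rules, the two entries are
\[
\sum_\rho(q/\xi)^{|\lambda/\rho|}(-1)^{|\mu/\rho|}\qquad\text{and}\qquad\sum_\rho\xi^{|\lambda/\rho|}(-t)^{|\mu/\rho|},
\]
where $\lambda/\rho$ is a horizontal strip and $\mu/\rho$ is a vertical strip. For such $\rho$,
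\[
{}^t\mu_{j+1}\le{}^t\rho_j\le{}^t\lambda_j\le{}^t\rho_j+1\le{}^t\mu_j+1.
\]
So the beads of $M$ and $M'$ interlace, and $x_{M'}(j)-x_M(j)\in\{0,1\}$. Subtract from this the indicator function of $j\le b$. The result is $\le0$ for $j\le b$ and $\ge0$ for $j>b$, and by \eqref{chi} its total sum is zero. Its sums over $j\ge k$ are therefore nonnegative. This gives \eqref{Energy} and the equality case.

In that case, ${}^t\mu_j={}^t\lambda_j-1$ for $j\le x$ and ${}^t\mu_{j+1}={}^t\lambda_j$ for $j>x$. The only $\rho$ is then obtained by shortening the first $x$ columns of $\lambda$ by one cell. Thus $|\lambda/\rho|=x$ and $|\mu/\rho|=x+b-c=y$. Finally, $U$ for $\xi=q$ and $V$ for $\xi=t^{-1}$ are Bernstein operators \cite[I.5, Example 29]{Mac}. They prepend a column and a row, respectively, so they insert and delete a single bead.
\end{proof}

\begin{prop}\label{Triangle}
We have
\[
(D^\nu-\varepsilon^\nu_{\vec\lambda})S^q_{\vec\lambda}\in\mathrm{span}\{S^q_{\vec\mu}:\vec\mu>_\nu\vec\lambda\},\qquad
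(D^\nu-\varepsilon^\nu_{\vec\lambda})S^{1/t}_{\vec\lambda}\in\mathrm{span}\{S^{1/t}_{\vec\mu}:\vec\mu<_\nu\vec\lambda\}.
\]
\end{prop}

\begin{proof}
By \eqref{K},
\[
K(z/w)\,\no{U(z)V(w)}=U(z)V(w)+(tz/w)V(w)U(z).
\]
On charge $c$, multiplying by $(z/w)^c$ gives $\sum_{a,b}z^{b+1}w^{-a-1}L_{b,a}$, where $L_{b,a}=\UU_b\VV_a+t\VV_a\UU_b$. If we give $Y_i^\xi$ the charge $\nu_i$, we obtain
\[
(1-\hbar)D^\nu=\sum_{b_0,\dots,b_{\ell-1}\in\ZZ}L_{b_0,b_1}\otimes L_{b_1,b_2}\otimes\dots\otimes L_{b_{\ell-1},b_0}.
\]
Apply Lemma \ref{Runner} to all $2\ell$ steps in a term. The quantities $\phi_k(b_i)$ cancel in pairs. So the sum of $\mathcal E_k$ over the runners weakly decreases if $\xi=q$, and weakly increases if $\xi=t^{-1}$. By \eqref{chi}, this sum is $\sum_{j\ge k}N^\nu(j)$ plus a constant. This proves weak triangularity, and shows that $N^\nu$ is preserved only when every step is leading.

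Now keep only leading entries. Then $L_{a,a}$ multiplies $M$ by $q^{x_M(a+1)}t^{y_M(a+1)}$, whether or not $a\in M$. For $a\ne b$, both summands of $L_{b,a}$ move a bead from $a$ to $b$. The ratio of the second to the first is $-t\xi$ if $b>a$ and $-q/\xi$ if $b<a$. Thus $L_{b,a}$ vanishes for $b<a$ when $\xi=q$, and for $b>a$ when $\xi=t^{-1}$. Going around the cycle, only the terms with $b_0=\dots=b_{\ell-1}$ survive. They sum to $(1-\hbar)\varepsilon^\nu_{\vec\lambda}$.
\end{proof}

\subsection{Proof of part (1)}
\subsubsection{Eigenvectors}\label{Eigenvectors}
Work in a fixed degree. By Proposition \ref{Triangle} and Lemma \ref{Regular}, $D^\nu$ is block triangular with distinct scalar blocks, hence diagonalizable. Its $\varepsilon^\nu_{\vec\lambda}$-eigenspace lies in
\begin{equation}\label{Spans}
\mathrm{span}\{S^q_{\vec\mu}:\vec\mu\ge_\nu\vec\lambda\}\cap\mathrm{span}\{S^{1/t}_{\vec\mu}:\vec\mu\le_\nu\vec\lambda\}.
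\end{equation}
Differences of distinct eigenvalues are units of $\OO$, so the projector $\Pi^\nu_{\vec\lambda}$ onto this eigenspace is defined over $\OO$. Modulo $\hbar-1$ the two bases agree, so $D^\nu$ is diagonal and $\Pi^\nu_{\vec\lambda}S^q_{\vec\lambda}\equiv S^q_{\vec\lambda}$.

In the notation of Lemma \ref{Orders}, put $P_\lambda=\prod_p\Pi^{\nu^p}_{\vec\lambda}S^q_{\vec\lambda}$. By Proposition \ref{Commute}, this is a joint eigenvector with eigenvalues $\varepsilon_p(\lambda)$. These eigenvalues determine $\lambda$. Since $P_\lambda\equiv S^q_{\vec\lambda}$, the $P_\lambda$ form a basis.

By \eqref{Spans} and Lemma \ref{Orders}, $P_\lambda$ lies in both spans in \eqref{Def}. Counting dimensions, these spans have bases $\{P_\mu\}_{\mu\ge\lambda}$ and $\{P_\mu\}_{\mu\le\lambda}$, so they meet in $\KK P_\lambda$. Moreover, $\ev$ sends $Y_i^q$ to $q^i/(1-q^\ell)$ for $0\le i<\ell$. Principal specializations of Schur functions are nonzero, so $\ev(P_\lambda)\in\OO^\times$. Hence $H^u_\lambda=P_\lambda/\ev(P_\lambda)$.

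\subsubsection{Vertices with no common alcove}
For such $\nu,\nu'$, there are $i\ne j$ and $k\in\ZZ$ with $\nu'_i-\nu'_j<k<\nu_i-\nu_j$. Choose $\vec\lambda$ so that $\lambda^i=(1)$ and $\lambda^j$ has an addable cell of content $k$. Move the cell of $\lambda^i$ there to obtain $\vec\mu$. Then $\vec\mu>_\nu\vec\lambda$ and $\vec\mu<_{\nu'}\vec\lambda$.

Suppose that $D^\nu$ and $D^{\nu'}$ commute, and put $P=\Pi^\nu_{\vec\lambda}\Pi^{\nu'}_{\vec\lambda}S^q_{\vec\lambda}$. By \eqref{Spans}, the coefficient of $\vec\mu$ in $P$ vanishes in both bases. Since $P\equiv S^q_{\vec\lambda}$ and the bases are congruent, $(\hbar-1)^2$ divides the coefficient of $S^{1/t}_{\vec\mu}$ in $S^q_{\vec\lambda}$. However,
\[
p_n[Y^q_i]=p_n[Y_i^{1/t}]+\frac{q^n-t^{-n}}{1-q^{n\ell}}\sum_{r=1}^\ell q^{n(r-1)}p_n[Y^{1/t}_{i-r}].
\]
To first order in $\hbar-1$, only the term with $n=1$ and $i-r=j$ contributes to that coefficient. Its contribution is nonzero by the Pieri rule, which is a contradiction.\qed

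\section{One-box rules}

\subsection{Relations}
Fix a color $i$ and abbreviate $E=E_i$, $F=F_i$, and $h=h_i$. We call $h$ the \textit{weight}, and set $[h]=(1-\hbar^{-h})/(1-\hbar^{-1})$.

\begin{lem}\label{EF}
We have $EF-\hbar FE=[h]$. For $j\ne i$, we have $E_jF_i=(-q)^{-\delta_{j,i+1}}(-t)^{-\delta_{j,i-1}}F_iE_j$.
\end{lem}

\begin{proof}
The second relation is a coefficient of \eqref{ef}. For the first, put $\rho=w/z$. Then $FE$ and $\hbar^{-1}EF$ are the constant terms of
\[
\frac{\rho^{h+1}}{(1-\rho)(1-\hbar\rho)}\,\no{\ff_i(z)\ee_i(w)},
\]
expanded at $\rho=0$ and $\rho=\infty$, respectively. At $\rho=1$ the normally ordered product is a pure shift, and at $\rho=\hbar^{-1}$ it is a pure multiplication. In both cases its constant term is $1$. Taking residues gives $FE-\hbar^{-1}EF=(1-\hbar^{-h})/(1-\hbar)$.
\end{proof}

The operators $E$ and $F$ are locally nilpotent for degree reasons. If $\qqq^2=\hbar$, then $E\qqq^{h+1}$ and $F$ satisfy the relations of $U_\qqq(\mathfrak{sl}_2)$. So $W$ is a direct sum of \textit{strings} $w,Ew,\dots,E^nw$, where $w$ has weight $-n$ and
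\begin{equation}\label{String}
FE^kw=\hbar^{1-k}\frac{(1-\hbar^k)(1-\hbar^{n-k+1})}{(1-\hbar)^2}E^{k-1}w.
\end{equation}
A nonzero vector of weight $-n\le0$ begins a string exactly when $E^{n+1}$ kills it. Hence $E$ and the weights determine $F$, and a weight-preserving operator that commutes with $E$ commutes with $F$. The same holds with $E$ and $F$ exchanged.

For a Laurent monomial $\mathsf m$ of degree one in the $z_j$, define an operator on $W$ by
\[
D(\mathsf m)=\frac1{1-\hbar}\CT\ \mathsf m\prod_jz_j^{-h_j}\,\DD(z).
\]
If $\mathsf m=z_0\prod_j(z_j/z_{j+1})^{\nu_j}$, it acts on the sector $c$ as $D^{c+\nu}$. In particular, $D_p:=D(z_p)$ has eigenvalue $\varepsilon_p(\lambda)$ on $\hat H_\lambda$. Write $z=z_i$ and $z_\pm=z_{i\pm1}$.

\begin{lem}\label{Singlet}
If $z$ does not occur in $\mathsf m$, then $D(\mathsf m)$ commutes with $E$ and $F$.
\end{lem}

\begin{proof}
It suffices to treat $F$, whose variable we call $w$. By \eqref{ff}, $D(\mathsf m)F$ and $FD(\mathsf m)$ have the form $\CT\mathcal S\,(z-w)g$ for one series $\mathcal S$ symmetric in $z,w$. Here $g$ is, respectively,
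\[
(z-\hbar w)(w-qz_+)(w-tz_-)/w\qquad\text{or}\qquad(\hbar z-w)(z_--qw)(z_+-tw)/w.
\]
Both have the divided difference
\[
\hbar(z+w)\Bigl(1+\frac{z_+z_-}{zw}\Bigr)-(1+\hbar)(qz_++tz_-),
\]
so the two integrands have the same symmetrization.
\end{proof}

For a monomial $\mathsf n$ of degree zero that does not involve $z$, put
\[
D=D(\mathsf nz),\qquad D'=D(\mathsf nz_+z_-/z),\qquad Z=qD(\mathsf nz_+)+tD(\mathsf nz_-).
\]
Let $G$ map the sector $c$ to the sector $c+\alpha_i$ by
\[
G=\CT\ \mathsf nz_+z_-\prod_{j\ne i}z_j^{-h_j}\prod_{j\ne i-1,i}K(z_j/z_{j+1})\;\no{\prod_{j\ne i}\ff_j(z_j)},
\]
where the $h_j$ are those of $c$. When $\mathsf n=1$, we write $G=G_i$.

\begin{lem}\label{Triplet}
We have
\[
GF-\hbar FG=(1+\hbar)D-Z,\qquad FG-\hbar GF=(1+\hbar)D'-Z,\qquad GE=\hbar EG,\qquad G=[D,E].
\]
\end{lem}

\begin{proof}
By \eqref{ff}, we obtain $(1-\hbar)GF$ and $(1-\hbar)FG$ by inserting into the integrand of $D$ the factors
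\[
(1-qz_+/z)(1-tz_-/z)\qquad\text{and}\qquad z_+z_-z^{-2}(1-qz/z_-)(1-tz/z_+).
\]
So they equal $D+\hbar D'-Z$ and $\hbar D+D'-Z$, which gives the first two relations. The third follows from \eqref{ef}. Since $Z$ commutes with $E$, Lemma \ref{EF} now gives
\[
(1+\hbar)[D,E]=[GF-\hbar FG,E]=\bigl(\hbar[h+2]-\hbar^{-1}[h]\bigr)G=(1+\hbar)G.\qedhere
\]
\end{proof}

\subsection{Support}
An \textit{$i$-block} is a class of partitions that have the same cells of all colors other than $i$. Cells of one color are never adjacent. So the block of $\lambda$ is the Boolean lattice on the set $A_i(\lambda)\cup R_i(\lambda)$ of \textit{free} cells.

Write $E_{\lambda,\mu}$ for the coefficient of $\hat H_\lambda$ in $E\hat H_\mu$, and similarly for other operators. By Lemma \ref{Singlet}, $E$ and $F$ commute with $D_p$ for $p\ne i$. Hence they only connect partitions in the same $i$-block. By \eqref{AR}, they change the size by $-1$ and $1$, respectively.

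\begin{lem}\label{Support}
The entry $E_{\lambda,\mu}$ is nonzero exactly when $\mu=\lambda+a$ with $a\in A_i(\lambda)$.
\end{lem}

\begin{proof}
At $\hbar=1$, the operators $\UU_b$ and $\VV_b$ have only leading entries. Both $\ff_i(z)$ and $\ee_i(z)$ then factor into $U$ and $V$ on the runners $i-1$ and $i$, with rescaled arguments. So $F$ adds and $E$ removes each possible cell of color $i$ with a nonzero coefficient. By \ref{Eigenvectors}, $H_\lambda$ is congruent to a unit times $S^q_{\quot(\lambda)}$. Therefore $E_{\lambda,\lambda+a}$ and $F_{\lambda+a,\lambda}$ are nonzero.

Conversely, let $E_{\lambda,\mu}\ne0$. We must show that $\lambda\subset\mu$.

\textit{The case $\ell\ge3$.} Suppose that $x\in\lambda\setminus\mu$, so $x$ has color $i$. The cells $tx$ and $x/q$ have color $j=i+1$, and $tx/q$ has color $i+2\ne i$. Thus $\lambda$ and $\mu$ agree on these cells. In particular, $tx\notin\lambda$. In any entry of $EF_j$ or $F_jE$, the blocks determine the intermediate partition.
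\begin{itemize}
\item Suppose that $x$ is in the first column or that $tx/q\in\lambda$. Then $tx$ is addable to $\lambda$ but not to $\mu$. The $(\lambda+tx,\mu)$ entry is nonzero for $F_jE$ and zero for $EF_j$.
\item Otherwise, $x/q$ is removable from $\mu$ but not from $\lambda$. The $(\lambda,\mu-x/q)$ entry is nonzero for $EF_j$ and zero for $F_jE$.
\end{itemize}
Both cases contradict Lemma \ref{EF}.

\textit{The case $\ell=2$.} Let $\iota$ be the ring involution of $\Lambda$ that exchanges $q$ with $t^{-1}$ and negates all power sums. It conjugates $\ff_j(z)$ to $\ee_j(z)$. It sends $S^q_{\vec\lambda}$ to $\pm S^{1/t}_{{}^t\vec\lambda}$, where each component is transposed. Hence $\bar D^\nu=\iota D^{-\nu}\iota$ satisfies Proposition \ref{Triangle} with $\overline{\varepsilon^\nu_{\vec\lambda}}$ in place of $\varepsilon^\nu_{\vec\lambda}$, where the bar inverts $q$ and $t$. By \eqref{Spans}, the two spans in that proposition are sums of disjoint sets of eigenspaces of $D^\nu$, so they meet in zero. Thus $\bar D^\nu$ acts by $\bar\varepsilon$ on the $\varepsilon$-eigenspace of $D^\nu$. Let $\bar D_i$ act on the sector $c$ as $\bar D^{c+\omega_i}$.

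Let $j$ be the other color. As operators on $\Lambda$, we have $E=[z^{-h-1}]\ee_i(z)$ and $G_i=[z^{-h-1}]\ff_j(z)$. The exchange $X_0\leftrightarrow X_1$ conjugates $D^\nu$ to $D^{-\nu}$. Conjugating $G_i=[D_i,E]$ by this exchange and then by $\iota$ gives $E=[\bar D_i,G_i]$. Therefore
\[
(B_\mu-B_\lambda)\overline{(B_\mu-B_\lambda)}=1.
\]
The constant term on the left counts the cells in the symmetric difference of $\lambda$ and $\mu$, so there is only one such cell.
\end{proof}

\subsection{Coefficients}
Let $F_i^\circ$ and $E_i^\circ$ be the operators defined by the right sides of \eqref{Frule} and \eqref{Erule}.

\begin{prop}\label{Gauge}
There are $g_\lambda\in\KK^\times$ with $g_\varnothing=1$ such that \eqref{Frule} and \eqref{Erule} hold for the basis $g_\lambda\hat H_\lambda$.
\end{prop}

\begin{proof}
On an edge $\lambda\subset\mu$ of Young's lattice of color $i$, put $\eta=E^\circ_{\lambda,\mu}/E_{\lambda,\mu}$. Call a square \textit{flat} if the products of $\eta$ along its two upward paths agree.

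First consider a square whose two cells $r,r'$ have color $i$. Let $P(r,r')$ be the product of the entries of $E$ that remove $r$ and then $r'$. The entry of $G_i=[D_i,E]$ that removes $r$ is $r$ times that of $E$. So $G_iE=\hbar EG_i$ says that $(r'-\hbar r)P(r,r')$ is antisymmetric. For $E^\circ$, the corresponding product is a symmetric factor times $(r'-r/\hbar)(r'-r)$, and it has the same property. Hence the square is flat. On each $i$-block, $E$ is therefore conjugate to $E^\circ$ by a diagonal matrix.

Next we check that $E^\circ F^\circ-\hbar F^\circ E^\circ=[h]$. Off the diagonal, the ratio of the entries of $E^\circ F^\circ$ and $F^\circ E^\circ$ is
\[
\frac{(a-\hbar r)(a-r)}{(r-a/\hbar)(r-a)}=\hbar.
\]
On the diagonal, the relation is the residue theorem for
\[
\prod_{r\in R}\frac{x-\hbar r}{x-r}\prod_{a\in A}\frac{x-a/\hbar}{x-a}\,\frac{dx}x.
\]
Since $E$ determines $F$, the same diagonal matrix conjugates $F$ to $F^\circ$. So $F$ is supported on edges, and $F_{\mu,\lambda}=\eta F^\circ_{\mu,\lambda}$.

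Finally, consider a square $\lambda-r,\ \lambda,\ \lambda-r+a,\ \lambda+a$, where $a$ has color $i$ and $r$ has color $j\ne i$. By \eqref{AR}, the ratio of the $(\lambda-r+a,\lambda)$ entries of $E_j^\circ F_i^\circ$ and $F_i^\circ E_j^\circ$ is
\[
\Bigl(\frac{r-a/q}{a-qr}\Bigr)^{\delta_{j,i+1}}\Bigl(\frac{r-a/t}{a-tr}\Bigr)^{\delta_{j,i-1}}.
\]
This is the constant in Lemma \ref{EF}, so this square is flat too. Any two chains of edges from $\varnothing$ to $\lambda$ differ by square moves. We let $g_\lambda$ be the product of $\eta$ along any of them.
\end{proof}

\subsection{Normalization}
It remains to prove that $g_\lambda=1$.

\begin{lem}\label{Degree}
Let $O$ be a product of operators $F_j$, $G_j$, and $D_j$, restricted to one sector. Suppose that it raises degree by $d$ and that its integrand contains $n$ factors $\ff_0$. If $d>n$, then $\ev\circ O=0$. If $d=n$, then $\ev\circ O$ is a scalar multiple of $\ev$ on the whole sector.
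\end{lem}

\begin{proof}
Let the integration variables $z_s$ have colors $j_s$. After normal ordering,
\[
\ev(Og)=\CT\ k(z)\prod_{j_s=0}(1-z_s)\;g\Bigl[\epsilon_0+\sum_sC_{j_s}/z_s\Bigr],
\]
where the scalar function $k$ is homogeneous of degree $-d$. The expression after $k$ has total degree at most $n$. Its part of degree $n$ is $\ev(g)\prod_{j_s=0}(-z_s)$.
\end{proof}

We also need the localization formula for Grassmannians. Let $\mathcal A$ be a set of $m$ distinct scalars, and let $p$ be a symmetric polynomial in $k$ variables. Then
\begin{equation}\label{Loc}
\sum_{S\subset\mathcal A,\ |S|=k}\frac{p(S)}{\prod_{a\in S,\,b\in\mathcal A\setminus S}(a-b)}=
\begin{cases}0&\text{if }\deg p<k(m-k),\\ 1&\text{if }p=(x_1\cdots x_k)^{m-k}.\end{cases}
\end{equation}
The Schur polynomials inside the $k\times(m-k)$ rectangle form a basis of the functions of $S$. Indeed, up to nonzero row factors, their matrix of values is an exterior power of a Vandermonde matrix. All but one of them have degree less than $k(m-k)$. So up to a scalar, \eqref{Loc} is the only linear relation among the values $p(S)$ that holds whenever $\deg p<k(m-k)$.

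\begin{lem}\label{Periodic}
For $a\in A_i(\lambda)$, the ratio $g_{\lambda+a}/g_\lambda$ depends only on $i$ and $\core(\lambda)$.
\end{lem}

\begin{proof}
Consider an $i$-block with a set $\mathcal A$ of $m$ free cells. If $i\ne0$, put $\XX=F_i$ and $\tau=\hbar$, and label a partition by the set $T$ of free cells that it contains. If $i=0$, put $\XX=-G_0$ and $\tau=\hbar^{-1}$, and label it by the set $T$ of free cells that it omits. Let $w_T$ be the corresponding vector $g_\lambda\hat H_\lambda$, and put $\gamma_T=\ev(w_T)=g_\lambda/\pi_\lambda$. In both cases $\XX$ contains no factor $\ff_0$, and
\[
\XX w_T=\sum_{a\in\mathcal A\setminus T}\frac{\prod_{r\in T}(a-\tau r)}{\prod_{b\in\mathcal A\setminus(T\cup a)}(a-b)}\,w_{T\cup a}.
\]
Here $\XX$ raises degree by $n-1$, where $n=m-2|T|=\pm h_i$.

Taking the commutator with $\pm D_i$ multiplies the coefficient of $w_{T\cup a}$ by $a$ and introduces one factor $\ff_0$. Let $\XX_j$ be the result of $j$ such commutators. For a homogeneous symmetric polynomial $p$ in $k$ variables, define $\XX[p]$ by replacing each monomial $x_1^{j_1}\cdots x_k^{j_k}$ with $\XX_{j_1}\cdots\XX_{j_k}$. By \eqref{vk},
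\[
\ev(\XX[p]w_T)=v_k(\tau)\sum_{S\subset\mathcal A\setminus T,\ |S|=k}p(S)\,
\frac{\prod_{a\in S,\,r\in T}(a-\tau r)}{\prod_{a\in S,\,b\in\mathcal A\setminus(T\cup S)}(a-b)}\,\gamma_{T\cup S}.
\]
This operator raises degree by $k(n-k)$, and each of its terms has $\deg p$ factors $\ff_0$.

First take $T=\varnothing$. By Lemma \ref{Degree}, the sum vanishes whenever $\deg p<k(m-k)$. The uniqueness of \eqref{Loc} shows that within the block, $\gamma_S$ depends only on $|S|$.

Next take any $T$, with $1\le k\le n$ and $p=(x_1\cdots x_k)^{n-k}$. By \eqref{Loc} for $\mathcal A\setminus T$, the right side is $v_k(\tau)\gamma_{T\cup S}$. By Lemma \ref{Degree}, $\gamma_{T\cup S}/\gamma_T$ depends only on $i$, $k$, and the sector of $w_T$.

If $n\ge1$, the case $k=1$ handles the edge from $T$ to $T\cup a$. If $n\le0$, choose $T'$ of size $m-|T|-1$. Its value of $n$ is $2-n$, and its sector is determined by that of $T$. Apply the previous paragraph to $T'$ with $k=1-n$ and $k=2-n$, and divide. Since $\pi_\lambda$ depends only on the core, the lemma follows.
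\end{proof}

\begin{proof}[Proof of part (2)]
Denote the ratio in Lemma \ref{Periodic} by $\eta_i(c)$. For any $c$ and $i\ne j$, some partition with core $c$ has addable cells of both colors. To see this, prescribe the required beads and holes, and adjust the charges elsewhere on the runners. Hence $\eta_i(c)\eta_j(c-\alpha_i)=\eta_j(c)\eta_i(c-\alpha_j)$. There is therefore a function $g:\ZZ^\ell\to\KK^\times$ with
\[
g(0)=1,\qquad g(d+\epsilon_i)=\eta_i\Bigl(-\sum_jd_j\alpha_j\Bigr)g(d).
\]
If $\lambda$ has $d_j$ cells of color $j$, then $g_\lambda=g(d)$. Since $\sum_j\alpha_j=0$, the ratio $\theta=g(d+(1,\dots,1))/g(d)$ is constant. Thus
\[
g_\lambda=\theta^{|\quot(\lambda)|}g_{\core(\lambda)}.
\]

Every nonempty core $\mu$ arises from a smaller core $\lambda$ by adding all $h$ addable cells of some color $i$. By \eqref{ff} and symmetrization with \eqref{vk}, $F_i^h$ sends the constant $1$ to
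\begin{equation}\label{Top}
\CT\prod_{1\le r<s\le h}\frac{z_s}{z_r}\Bigl(1-\frac{z_r}{z_s}\Bigr)\Bigl(1-\frac{\hbar z_r}{z_s}\Bigr)
=\frac{v_h(\hbar)}{h!}\CT\prod_{r\ne s}\Bigl(1-\frac{z_r}{z_s}\Bigr)=v_h(\hbar).
\end{equation}
Since $H_\lambda=H_\mu=1$, we get $F_i^h\hat H_\lambda=v_h(\hbar)(\pi_\mu/\pi_\lambda)\hat H_\mu$. By \eqref{vk}, the same formula holds for $F_i^\circ$. So $g_\mu=g_\lambda$, and $g$ equals $1$ on all cores.

Finally, \eqref{Def} gives $H_{(\ell)}=\sum_{j=0}^{\ell-1}q^jp_1[X_{-j}]$. The operator $F_1$ sends it to the constant $\hbar q^{\ell-1}-t$. The partition $(\ell,1)$ is a core with $\pi_{(\ell,1)}=-1$, so
\[
F_1\hat H_{(\ell)}=(t-\hbar q^{\ell-1})\hat H_{(\ell,1)}=F_1^\circ\hat H_{(\ell)}.
\]
Hence $\theta=g_{(\ell)}=g_{(\ell,1)}=1$.
\end{proof}

\section{Quantum toroidal algebra}

\subsection{Braid operators}
Let $i\ne0$. On a string $w,Ew,\dots,E^nw$, define
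\begin{equation}\label{Tdef}
T_iE^kw=\sigma_{n,k}E^{n-k}w,\qquad
\sigma_{n,k}=(-1)^{\binom n2}\,\hbar^{\binom{\max(n-2k,0)+1}2-\binom{n-k+1}2}\,\frac{[k]!}{[n-k]!}.
\end{equation}
This maps the sector $c$ to the sector $s_ic$. Up to a scalar depending only on the weight, it is Lusztig's operator $T''_{i,-1}$ \cite[5.2.2]{Lu}. The second claim below is a version of \cite[37.2.5]{Lu}.

\begin{lem}\label{Braid}
We have $\ev\circ T_i=\ev$. In the notation of Lemma \ref{Triplet}, $T_iD=D'T_i$.
\end{lem}

\begin{proof}
Since $\ev$ sends $X_i$ to zero, it kills the images of the positive degree modes of $\ee_i$ and $\ff_i$. These include $E$ on weights $\le-2$ and $F$ on weights $\ge2$. Hence $\ev(E^kw)=0$ for $0<k<n$. The computation \eqref{Top}, with $\hbar^{-1}$ in place of $\hbar$, gives $\ev(E^nw)=v_n(\hbar^{-1})\ev(w)$. Since $\sigma_{n,n}=\sigma_{n,0}^{-1}=v_n(\hbar^{-1})$, the first claim follows.

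The operator $Z$ commutes with $E$ and $F$, and so with $T_i$. It remains to show that $T_i$ intertwines $GF-\hbar FG$ with $FG-\hbar GF$. The vector $Gw$ has weight $2-n$, and $E^{n+1}$ kills it because $GE=\hbar EG$. So it is a sum of vectors $E^{1+e}w'$ with $e\in\{-1,0,1\}$, where $w'$ has weight $-n-2e$ and begins a string. By linearity, we may treat one summand at a time. Then $GE^kw=\hbar^kE^{k+1+e}w'$, and \eqref{String} gives
\begin{align*}
(GF-\hbar FG)E^kw&=\tfrac{1+\hbar}{1-\hbar}\,(\beta_e-\hbar^k)\,E^{k+e}w',\\
(FG-\hbar GF)E^kw&=\tfrac{1+\hbar}{1-\hbar}\,(\beta'_e-\hbar^{n-k})\,E^{k+e}w',
\end{align*}
where
\[
(\beta_1,\beta_1')=(\hbar^{n+1},\hbar^{-1}),\qquad\beta_0=\beta_0'=\frac{1+\hbar^{n+1}}{1+\hbar},\qquad(\beta_{-1},\beta'_{-1})=(1,\hbar^n).
\]
Terms outside the string of $w'$ are zero. For the others, we need
\[
\sigma_{n+2e,k+e}(\beta_e-\hbar^k)=\sigma_{n,k}(\beta'_e-\hbar^k).
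\]
This is clear for $e=0$. For $e=\pm1$, it follows from $\sigma_{n+2,k+1}/\sigma_{n,k}=(1-\hbar^{-k-1})/(1-\hbar^{n-k+1})$.
\end{proof}

\begin{proof}[Proof of part (3)]
Let $D^{[\nu]}$ act on the sector $c$ as $D^{c+\nu}$. It equals $D(\mathsf m)$, where $z_i$ has exponent $\nu_i-\nu_{i-1}$ in $\mathsf m$. If this exponent is $0$ or $1$, then $T_iD^{[\nu]}=D^{[s_i\nu]}T_i$, by Lemma \ref{Singlet} or Lemma \ref{Braid}, respectively.

If $s_iu$ is longer than $u$, then $u^{-1}(i-1)<u^{-1}(i)$. So the exponent is $0$ or $1$ for every $\nu=u\omega_p$. Thus $T_i(H^u_\lambda\otimes e^{uc})$ has eigenvalue $\varepsilon_p(\lambda)$ for $D^{s_iu(c+\omega_p)}$, and $\ev$ takes the value $1$ on it. Now apply part (1).
\end{proof}

\subsection{The horizontal Heisenberg subalgebra}
Write $q=\qqq\ddd$ and $t=\qqq\ddd^{-1}$, and extend scalars. We denote the toroidal generators by $e_{i,k},f_{i,k},b_{i,k},\psi_{i,0}$, as in \cite{W1}, with currents $f_i(z)=\sum_kf_{i,k}z^{-k}$ and so on. For $\ell=2$, the algebra is the one defined in \cite{FJMM}. We put $[x,y]_v=xy-vyx$. The symbol $\doteq$ means equality up to a nonzero constant and an invertible central element. We quote two constructions.

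\subsubsection{Vertex representation}
By \cite{Sa} (see \cite[\S3.4]{W1}, and \cite[Proposition 3.1]{FJM} for $\ell=2$), the algebra acts on $W$. On the sector $c$,
\begin{equation}\label{Vertex}
f_i(z)=S_i\,z^{1-c_{i-1}+c_i}\,\ff_i(\zeta z),\qquad e_i(z)=S_i'\,z^{1+c_{i-1}-c_i}\,\ee_i(\zeta z/\qqq).
\end{equation}
Here $\zeta$ is a fixed power of $\qqq^{1/2}$. The operators $S_i$ and $S_i'$ send $e^c$ to signed monomials in the parameters times $e^{c-\alpha_i}$ and $e^{c+\alpha_i}$. For $\ell\ge3$ we have $S_{i+1}S_i=-\ddd^{-1}S_iS_{i+1}$, and nonadjacent $S_i$ commute. For $\ell=2$, $S_0$ and $S_1$ commute. In all cases $\prod_jS_j$ commutes with each $S_i$, so it is a constant.

\subsubsection{Miki's automorphism}
The automorphism $\varpi$ of \cite{Mi} fixes $e_{i,0}$ and $f_{i,0}$ for $i\ne0$, and it satisfies
\begin{equation}\label{Miki}
\begin{gathered}
\varpi(e_{0,-1})\doteq e_{0,1},\qquad\varpi(f_{0,1})\doteq f_{0,-1},\qquad
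\varpi(b_{0,1})\doteq\bigl[[f_{1,1},f_{2,0},\dots,f_{\ell-1,0}]_\qqq,f_{0,-1}\bigr]_{\qqq^2},\\
\varpi(b_{i,1})\doteq\bigl[[f_{0,0},f_{\ell-1,0},\dots,f_{i+1,0},f_{1,0},\dots,f_{i-1,0}]_\qqq,f_{i,0}\bigr]_{\qqq^2}\qquad(i\ne0).
\end{gathered}
\end{equation}
The inner brackets are nested from the left. For $\ell\ge3$, this is \cite[Proposition 2.6]{Ts}.

For $\ell=2$, $\varpi$ is the inverse of the automorphism $\theta$ in \cite[\S2.4]{FJMM}. Its values on the two copies of the quantum affine algebra are prescribed there, and they give
\begin{gather*}
\varpi(b_{1,1})\doteq[f_{0,0},f_{1,0}]_{\qqq^2},\qquad\varpi(b_{1,-1})\doteq[e_{1,0},e_{0,0}]_{\qqq^{-2}},\\
\varpi(e_{0,0})\doteq\psi_{1,0}^{-1}f_{1,1},\qquad\varpi(f_{0,0})\doteq e_{1,-1}\psi_{1,0}.
\end{gather*}
The rest of \eqref{Miki} follows by applying $\varpi$ to the relations
\[
f_{0,1}\doteq[b_{1,1},f_{0,0}],\qquad e_{0,-1}\doteq[b_{1,-1},e_{0,0}],\qquad\psi_{0,0}b_{0,1}\doteq[e_{0,0},f_{0,1}].
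\]

By the \textit{horizontal Heisenberg subalgebra} we mean the one diagonalized in \cite{W1}, which is generated by the $\varpi(b_{i,k})$. It acts commutatively on $W$, because its central element $(\prod_i\psi_{i,0})^{\pm1}$ acts by $1$.

\begin{proof}[Proof of part (4)]
By \eqref{Vertex} and \eqref{Miki}, $\varpi(f_{i,\delta_{i,0}})$ and $\varpi(e_{i,-\delta_{i,0}})$ act on each sector as nonzero multiples of $F_i$ and $E_i$. We claim that on $W$,
\begin{equation}\label{Heis}
\varpi(b_{i,1})\doteq G_iF_i-\hbar F_iG_i=(1+\hbar)D_i-qD_{i+1}-tD_{i-1}.
\end{equation}
For $\ell\ge3$, write $f_j(z)f_{j+1}(w)=N/(1-qw/z)$ with $N$ normally ordered. Then
\[
\qqq f_{j+1}(w)f_j(z)=-\frac{tz/w}{1-tz/w}\,N.
\]
By \eqref{K}, the $\qqq$-commutator in either order is the ordered product with its factor from \eqref{ff} replaced by $K(z/w)$. Each step of an inner bracket in \eqref{Miki} attaches a color adjacent to exactly one earlier color. Collecting the powers of the $z_j$ from \eqref{Vertex}, we see that the inner bracket is $G_i$, with its change of sector performed by a product of the $S_j$ for $j\ne i$, and with a power of $\zeta$ given by its degree. For $\ell=2$, the inner bracket is a single mode and this is immediate. The product of the $S_j$ commutes with $S_i$, and the powers of $\zeta$ cancel because the total degree is zero. Now \eqref{Heis} follows from Lemma \ref{Triplet}.

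The right side of \eqref{Heis} acts on $\hat H_\lambda$ by the color $i$ part of $1-(1-q)(1-t)B_\lambda$. These eigenvalues determine $\lambda$. Every $\varpi(b_{j,k})$ commutes with the $\varpi(b_{i,1})$ on $W$, so it is diagonal in the basis $\hat H_\lambda$. The statement for $H^u_\lambda$ follows from part (3).
\end{proof}

The remaining modes $\varpi(e_{i,k})$ and $\varpi(f_{i,k})$ are determined by commutators with \eqref{Heis}. Up to a constant, each increase of $k$ by one multiplies the summands of \eqref{Erule} by $r$ and those of \eqref{Frule} by $a$. Thus part (2) gives the whole twisted action.

\subsection{The Tsymbaliuk isomorphism}
We end by translating this into the normalization of \cite[\S3.5]{W1}, where $\ell\ge3$. The Fock representation used there has
\[
\langle\lambda+a|f_{i,k}|\lambda\rangle=(\upsilon a)^k(-\ddd)^{-d_{i+1}(\lambda)}\qqq^{h_i-1}\frac{\prod_{a'\in A\setminus a}(a-a'/\hbar)}{\prod_{r\in R}(a-r)},
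\]
where $d_j(\lambda)$ counts the cells of color $j$. Let $\mathrm T$ be the vacuum-preserving isomorphism to it from $W$ twisted by $\varpi$ \cite{Ts}. Define $m_i(c)$ by $\varpi(f_{i,\delta_{i,0}})=m_i(c)F_i$ on the sector $c$. This is a signed monomial, read off from \eqref{Vertex} and the exact formula $\varpi(f_{0,1})=(-\ddd)^{-\ell}f_{0,-1}$.

\begin{cor}\label{Scalar}
We have $\mathrm T(\hat H_\lambda)=\kappa_\lambda|\lambda\rangle$, where $\kappa_\varnothing=1$ and, for $a\in A=A_i(\lambda)$,
\[
\frac{\kappa_{\lambda+a}}{\kappa_\lambda}=\frac{(-\upsilon)^{\delta_{i,0}}(-\ddd)^{-d_{i+1}(\lambda)}\qqq^{h_i-1}}{m_i(\core(\lambda))}\cdot
\frac{\prod_{a'\in A\setminus a}(a-a')(a-a'/\hbar)}{\prod_{r\in R}(a-r)(a-\hbar r)}.
\]
In particular, $\kappa_\lambda$ is a signed monomial times
\[
N_\lambda=\prod_{\square\in\lambda,\ \ell\,\mid\,\mathrm{hook}(\square)}\bigl(1-q^{\mathrm{arm}(\square)+1}t^{-\mathrm{leg}(\square)}\bigr)\bigl(1-q^{-\mathrm{arm}(\square)}t^{\mathrm{leg}(\square)+1}\bigr).
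\]
\end{cor}

\begin{proof}
Proportionality is the theorem of \cite{W1}. Comparing the Fock matrix element with \eqref{Frule} gives the recursion. For the last claim, recall the character of the tangent space to the Hilbert scheme:
\[
\sum_{\square\in\lambda}\bigl(q^{\mathrm{arm}+1}t^{-\mathrm{leg}}+q^{-\mathrm{arm}}t^{\mathrm{leg}+1}\bigr)=\bar B_\lambda+\hbar B_\lambda-(1-q)(1-t)B_\lambda\bar B_\lambda.
\]
Subtract this identity from the one for $\lambda+a$, take color zero parts, and apply \eqref{AR}. This yields
\[
\frac{N_{\lambda+a}}{N_\lambda}=\frac{\prod_{a'\in A\setminus a}(1-a'/a)(1-\hbar a/a')}{\prod_{r\in R}(1-a/r)(1-\hbar r/a)},
\]
which agrees with the recursion up to a signed monomial.
\end{proof}

\end{document}
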